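# Energy problems for weighted timed automata: decidable with two clocks, undecidable with three

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy problem asks whether a weighted timed automaton with a given initial credit can run forever without running out of energy. It was known to be decidable with one clock and undecidable with four. We close the gap. With two clocks it is decidable, even with strict guards, edge weights, a battery capacity, a Büchi condition and time divergence. With three clocks it is undecidable without any of these features. The decidability proof extends the decomposition of optimal electric-car travel plans by Dorfman, Kaplan, Tarjan, Thorup and Zwick.

## 1. Introduction

A *weighted timed automaton* has finitely many locations, edges and clocks. Each location has an invariant and an integer *rate*. Each edge has a guard, a set of clocks to reset, and an integer *weight*. Some edges are accepting. Guards and invariants are conjunctions of comparisons, strict or not, of a clock with an integer.

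A run starts in the initial location with all clocks at zero, and alternates between delays $d\ge0$ and edges. A delay $d$ at rate $k$ has weight $kd$. Given a *credit* $c$ and a *capacity* $B\le\infty$ with $0\le c\le B$, the energy starts at $c$, and a step of weight $w$ changes it from $e$ to $\min(B,e+w)$. A run is

- *feasible* if the energy is never negative;
- *accepting* if it takes accepting edges infinitely often;
- *divergent* if its total duration is infinite.

The **energy problem** asks whether there is a feasible infinite run. It is called the lower-bound problem when $B=\infty$, and the lower-weak-upper-bound problem otherwise. The **energy Büchi problem** asks for a feasible, accepting, divergent run.

### Previous results

- Bouyer, Fahrenberg, Larsen, Markey and Srba [3] introduced the energy problem. They gave a polynomial-time solution for one clock without edge weights.
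- Bouyer, Fahrenberg, Larsen and Markey [4] gave exponential-time algorithms for one clock with edge weights and $B=\infty$.
- Dziadek, Fahrenberg and Schlehuber-Caissier [7] solved the energy Büchi problem with a capacity, for one clock without edge weights. They left edge weights to future work. Their motivating satellite model has two clocks, and they replace it by a one-clock approximation.
- Bouyer, Larsen and Markey [5] proved the energy problem undecidable with four clocks.

To my knowledge, the cases of two and three clocks have remained open since [5]. Clock gaps were recently closed for two other problems: the value of two-player weighted timed games [8], and emptiness with guards on sums of clocks [10]. Those reductions use an adversary and additive guards respectively, and neither is available here.

### New results

**Theorem 1.** The energy problem and the energy Büchi problem are decidable for weighted timed automata with two clocks, for finite or infinite $B$. Moreover, one can compute a formula of linear real arithmetic describing all pairs $(c,B)$ with a positive answer, and likewise all $c$ when $B=\infty$.

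**Theorem 2.** The energy problem is undecidable with three clocks. This holds with $c=0$, no edge weights, no invariants, and only guards of the form "clock $=1$". It holds both for $B=\infty$ and for finite $B$ given in the input, whether or not divergence is required.

### The idea

Dorfman et al. [6], extending Khuller, Malekian and Mestre [9], shift charge between two consecutive charging stops until the battery becomes empty or full between them. An optimal plan then splits at these extreme states into pieces with at most one recharging each.

We use this exchange twice. First, a delay is a recharging paid for in time, and the exchange describes runs without resets (Lemma 6). Second, we treat a *change in the difference of the two clocks* as a recharging. The extreme states then fill finitely many lines, and we show that only boundedly many intervals on those lines are reachable (Section 3).

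The proof of Theorem 2, in Section 6, is independent of the rest.

## 2. Definability

*Definable* means defined by a first-order formula over $(\mathbb R,+,<,0,1)$ that can be computed from the input. Formulas may have extra free variables, called *parameters*, such as a finite $B$. We use two known facts.

1. This theory has effective quantifier elimination. In particular, definable functions are piecewise affine.
2. **Ramsey quantifier elimination** [1]. Given a formula $\varphi(\mathbf z,\mathbf z',\mathbf p)$, one can compute a formula in $\mathbf p$ stating that there are pairwise distinct tuples $\mathbf z_1,\mathbf z_2,\dots$ with $\varphi(\mathbf z_i,\mathbf z_j,\mathbf p)$ for all $i<j$.

Single points count as intervals. The symbol $\lhd$ stands for $<$ or $\le$.

**Lemma 3.** Let $T$ be a definable relation on a finite disjoint union of copies of $\mathbb R$. Let $X$ be the set reachable under $T$ from a definable set $X_0$. Suppose we know an $N$ such that, for all parameter values, $X$ is a union of at most $N$ intervals. Then $X$ is definable.

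*Proof.* $X$ is the intersection of all unions of at most $N$ intervals that contain $X_0$ and are closed under $T$. To quantify over such unions, quantify over their endpoints and their finitely many shapes. ∎

## 3. Planar systems

A *planar system* has states $(q,y,e)\in Q\times[0,1]\times\mathbb R$, where $Q$ is a finite set of control states. We call $y$ the *position*. There are finitely many rules, each from one control state to another, of two kinds.

- A **vertical rule** keeps $y$ and takes $e$ to any $e'$ with $A(y,e,e')$. Here $A$ is definable and downward closed in $e'$.
- A **slide** keeps $e$. A right slide takes $y$ to any $y'>y$, and a left slide takes it to any $y'<y$.

Every control state has a vertical loop $e'\le e$, called a *discard*.

**Proposition 4.** The reachability relation of a planar system is definable.

Let $V_{pq}(y,e,e')$ say that $(p,y,e)$ reaches $(q,y,e')$ by vertical rules. Let it be false for $y\notin[0,1]$. Because of discards, $V_{pq}$ is downward closed in $e'$ and upward closed in $e$. It is definable by Lemma 3, with $y$ and $e$ as parameters.

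### 3.1 Anchored runs

Let $\Lambda$ be a finite family of lines in the $(y,e)$-plane, with fixed rational directions and offsets affine in the parameters. An *anchor* is a state whose point $(y,e)$ lies on $\Lambda$. A run is *anchored* if it visits an anchor between any two consecutive slides.

**Lemma 5.** Reachability by anchored runs is definable.

*Proof.* Let $M$ be reachability with at most one slide, which is definable from $V$. Treat the source $z_0$ as a parameter. Let $X$ be the set of anchors reachable from $z_0$ by $M$-steps through anchors. Anchored runs reach exactly $M(X\cup\{z_0\})$.

A *track* is a control state together with a line of $\Lambda$. By Lemma 3, it suffices to bound the number of intervals of $X$ on each track. On a vertical track, $X$ is downward closed and so is one interval.

For a nonvertical track $L$, write $L(y)$ for its anchor at position $y$. For each slide, from $q$ to $q'$ say, put
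$$D_L(y)=\{h: L(y)\text{ reaches }(q,y,h)\text{ vertically}\},$$
$$U_L(y)=\{h: (q',y,h)\text{ reaches }L(y)\text{ vertically}\}.$$
These sets are downward and upward closed, respectively. Take quantifier-free formulas for all of them, and for all statements "$L(y)$ reaches $L'(y)$ vertically". Their atoms define finitely many lines in the $(y,h)$-plane.

Let $F$ consist of $0$, $1$, the position of $z_0$, the positions of the vertical lines among these lines and $\Lambda$, and the positions where two of these lines cross. The size of $F$ has a computable bound independent of the parameters. On each component $J=(a,b)$ of $[0,1]\setminus F$:

- vertical reachability between two tracks holds everywhere or nowhere;
- each $D_L$ or $U_L$ is always empty, always $\mathbb R$, or bounded by one affine function with fixed strictness;
- the difference of two such bounding functions has constant sign.

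**Claim.** If $y'\in J$ and $L'(y')\in X$, then $X$ contains $L'$ over $(a,y']$ or over $[y',b)$.

We use induction on the number of $M$-steps. Let the last step start at a state $z$ with position $y$. If $y\in J$, then $z=L(y)$ for a nonvertical track $L$, and the claim holds for $z$. If the step has no slide, the claim transfers from $L$ to $L'$.

Otherwise, by symmetry, it has a right slide, so $y<y'$. If the set $U_{L'}(u)$ is nondecreasing in $u\in J$, then $z$ reaches $L'$ over $[y',b)$. If not, its lower boundary $g$ is strictly increasing, and $z$ reaches $L'$ over $J\cap(y,y']$. This proves the claim when $y\notin J$.

In the remaining case $y\in J$. Let $f$ be the upper boundary of $D_L$, possibly $+\infty$. Then $f(y)\ge g(y')>g(y)$, so $f>g$ throughout $J$. By continuity, for every $u\in J$, the anchor $L'(u)$ is reachable from $L(u^-)$ whenever $u^-<u$ is close enough to $u$. If $X$ contains $L$ over $(a,y]$, it therefore contains $L'$ over $(a,y]\cup(y,y']$. If $X$ contains $L$ over $[y,b)$, it contains $L'$ over $(y,b)$. The claim follows.

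So on each track, $X$ has at most two intervals over each $J$, and at most $|F|$ further points. ∎

### 3.2 Proof of Proposition 4

A run is a sequence of *blocks* $0,\dots,m$ joined by slides. Block $i$ has a position $y_i$ and satisfies $V_{p_iq_i}(y_i,e_i,e_{i+1})$. Consecutive positions are strictly ordered, as the slides require. We want to push each inner block sideways until it meets a line or a neighbour. Strict inequalities may prevent it from arriving, so we introduce limit positions.

**Movable blocks.** Let $V^\circ_{pq}(y,e,e')$ mean that $V_{pq}(u,e,e')$ holds for all $u$ in a neighbourhood of $y$. Let $W_{pq}(y,e,e')$ mean that some nonempty sequence of $V^\circ$-blocks leads from $(p,e)$ to $(q,e')$, all at position $y$ and joined by slide rules used with length zero.

Like $V$, the relation $W$ is downward closed in $e'$, upward closed in $e$, and definable by Lemma 3. It has three further properties.

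- **(W1)** For fixed $e,e'$, it holds on an open set of positions.
- **(W2)** Two $W$-blocks at the same position, joined by a slide rule, form one $W$-block.
- **(W3)** If $W_{pq}(y,e,e')$ holds, then there are genuine runs from $(p,e)$ to $(q,e')$ with all positions arbitrarily close to $y$.

The first two are immediate. For (W3), give the $V^\circ$-blocks nearby positions in the order that the slides require.

**Marked runs.** A *marked position* is a pair $(y,\sigma)$ with $\sigma\in\{-1,0,1\}$. A block at $(y,0)$ must satisfy $V$ at $y$. A block at $(y,\pm1)$ must satisfy $W$ at $y\pm\delta$ for all sufficiently small $\delta>0$.

A right slide may lead from $(y,\sigma)$ to $(y',\sigma')$ if $y<y'$, or if $y=y'$, $\sigma\le\sigma'$ and $(\sigma,\sigma')\ne(0,0)$. Left slides are symmetric. The first and last blocks must have mark $0$.

Marked runs are the runs of a planar system $\Sigma'$. Its control state also stores the mark, and whether a block or a slide comes next. Blocks, and slides that keep $y$, are its vertical rules. Its discards can be absorbed into adjacent blocks.

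Every marked run gives a genuine run with the same endpoints. Replace each $(y_i,\sigma_i)$ by $y_i+\sigma_i\delta_i$, with small $\delta_i>0$ chosen to respect the slides, and apply (W3). By Lemma 5, it remains to find a $\Lambda$ for which every genuine run gives an *anchored* run of $\Sigma'$ with the same endpoints.

**The lines.** Take quantifier-free formulas for all $V_{pq}$ and $W_{pq}$. Each atom either omits $e'$ or compares $e'$ with an affine function $f_j(y,e)$. Let $\Lambda$ consist of $y=0$, $y=1$, the lines given by atoms of the first kind, and the lines $f_j=f_k$. Equations involving neither $y$ nor $e$ are ignored.

On each open face of $\Lambda$, downward closure makes each relation false, true, or a single inequality $e'\lhd\lambda e+\alpha y+\beta$. By moving $y$ so that $\alpha y$ does not decrease, we obtain:

- **(E)** If a $V$-block or $W$-block has $(y,e)$ off $\Lambda$, then $y$ can be moved in some direction, with $e,e'$ unchanged, so that the block stays valid at every point before $(y,e)$ meets $\Lambda$.

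**The exchange.** Take a genuine run. Call a block *fixed* if it is first, is last, or has $(y_i,e_i)$ on $\Lambda$. Fixed blocks receive mark $0$ and never move. Using (E), move every other block slightly so that it satisfies $V^\circ$, and hence $W$. Call these blocks *pending*. We maintain that a pending block has a different position from both its neighbours.

Process the first pending block $i$. If $(y_i,e_i)$ is on $\Lambda$, give it mark $1$, which is valid by (W1). Otherwise follow the direction given by (E) to the first position $b$ such that $(b,e_i)$ is on $\Lambda$ or $b\in\{y_{i-1},y_{i+1}\}$. There are two cases.

- If $b=y_{i+1}$ and block $i+1$ is pending, choose $u$ strictly between $y_i$ and $b$, very close to $b$. Both blocks satisfy $W$ at $u$, by (E) and (W1). Merge them into one pending block at $u$, by (W2).
- Otherwise put block $i$ at $b$, with mark $1$ if it came from the right and $-1$ if it came from the left.

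Each operation respects the slides, preserves the invariant, and reduces the number of pending blocks. So we end with a marked run.

Consider a maximal group of consecutive blocks with the same $y$, containing neither end of the run. Its first block did not stop at the position of its predecessor. So that block either starts on $\Lambda$, or is followed in the group by a fixed block, which starts on $\Lambda$. These groups are exactly the stretches between consecutive slides of $\Sigma'$. Hence the run is anchored. ∎

## 4. Reachability with two clocks

A *relaxed* step of weight $w$ takes an energy $e\in[0,B]$ to any $e'\in[0,B]$ with $e'\le e+w$. Relaxed energy never exceeds true energy. So a sequence of delays and edges is feasible exactly when it carries a relaxed run. In a relaxed run, delays may be split or merged, and a zero delay is a discard.

### 4.1 Runs without clock constraints

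Fix a graph of locations and weighted edges, with no guards or resets. For $t\in[0,1]$, let $S_{\ell\ell'}(e,t,e')$ say that a relaxed run of duration $t$ leads from $(\ell,e)$ to $(\ell',e')$. Let $S^1$ also require the run to begin with a positive delay. Let $S^2$ require it to begin and end with a positive delay.

Call a relation *simple* if, for $0<t\le1$, it is a computable finite disjunction of formulas
$$\varphi(e)\wedge\psi(e')\wedge\theta(e,t,e'),$$
where $\varphi,\psi$ are definable and $\theta$ is a **single** linear inequality.

**Lemma 6.** $S$ is definable, and $S,S^1,S^2$ are simple.

*Proof.* For definability, use a planar system in which $y$ is elapsed time. An edge becomes the rule $e'\le e+w$. A positive delay at rate $k$ becomes the rule $h\le e-ky$, a right slide, and the rule $e'\le h+ky$. Require the energy to lie in $[0,B]$ initially, before each simulated step, and at the end. Now apply Proposition 4.

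Next, let $P(e),P'(e')$ be definable subsets of $\mathbb R$, and let $k$ be rational. The condition
$$\exists h\in P(e)\ \exists h'\in P'(e'):\quad h'\le h+kt \tag{1}$$
is simple. It says that both sets are nonempty and $\inf P'(e')\lhd\sup P(e)+kt$, where the inequality is strict unless both extrema are attained. Split the ranges of $e$ and $e'$ into definable parts on which each extremum is affine or infinite and its attainment is constant.

We show that $S$ is a finite union of conditions (1). For $t>0$, take a witnessing run with the fewest positive delays. Runs with just one, at a location $v$ of rate $k$, are described by (1) with
$$P(e)=\{h:S_{\ell v}(e,0,h)\},\qquad P'(e')=\{h':S_{v\ell'}(h',0,e')\}.$$

Otherwise apply the exchange of [6] to the first two positive delays, of rates $k_1,k_2$. Add $\delta$ to the first, subtract $\delta$ from the second, and add $k_1\delta$ to all energies between them. Choose the sign so that $(k_1-k_2)\delta\ge0$, which preserves every inequality $e'\le e+w$. Increase $|\delta|$ until a delay vanishes or an intermediate energy equals $0$ or $B$. Minimality excludes the first outcome. So some witness passes through a state $(v,a)$ with $a\in\{0,B\}$.

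Runs through $(v,a)$ are described by $t\in T_1(e)+T_2(e')$. Here $T_1,T_2\subseteq[0,1]$ are the definable sets of possible durations before and after $(v,a)$. A run that visits a location of nonnegative rate can be prolonged, and any other run can be shortened. So each $T_j$ is the union of the definable sets
$$T_j^\downarrow=\{t\in[0,1]:[0,t]\subseteq T_j\},\qquad T_j^\uparrow=\{t\in[0,1]:[t,1]\subseteq T_j\}.$$
For $t\in[0,1]$, membership in $T_1^\downarrow+T_2^\downarrow$ means that $t\le t_1+t_2$ for some elements $t_1,t_2$ of the summands. For each of the other three sums, it means that $t\ge t_1+t_2$ for some such elements. All four conditions have the form (1). Hence $S$ is simple.

Finally, let $k,k'$ be the rates of $\ell,\ell'$, and let $e,e'\in[0,B]$. Splitting delays shows that $S^1(e,t,e')$ and $S^2(e,t,e')$ hold exactly when, for all sufficiently small $\varepsilon>0$, respectively
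$$S\big(\min(B,e+k\varepsilon),\,t-\varepsilon,\,e'\big),\qquad S\big(\min(B,e+k\varepsilon),\,t-2\varepsilon,\,\max(0,e'-k'\varepsilon)\big).$$
Substitute into the simple formula for $S$. Resolve the minimum and maximum by case distinctions on $(e,\varepsilon)$ and on $(e',\varepsilon)$. As $\varepsilon\to0^+$, each atom $L+\gamma\varepsilon\lhd0$ has an eventual truth value, given by the single atom $L<0$ or $L\le0$. Replacing every atom in this way keeps the formula simple. ∎

### 4.2 Adding the clocks

Let the clocks be $x_1,x_2$, and write $\{x\}$ for the fractional part of $x$. A *reduced state* records the location, the energy, the fractional parts of the clocks, and their integer parts truncated at one more than the largest clock constant. It determines all future behaviour. Its discrete components can be encoded as real coordinates.

**Proposition 7.** For two clocks, relaxed reachability between reduced states is definable.

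*Proof.* A *boundary state* is one in which some clock is an integer. Split delays at every such moment. Between boundary states, no clock is reset, and all guards and invariants have constant truth values. So Lemma 6 applies to the graph of permitted locations and enabled non-resetting edges.

Runs with no boundary state are defined by $S$. The parts of a run before its first boundary state and after its last are defined by $S$ and one further step. It therefore suffices to treat runs between boundary states.

We build a planar system with position $y=\{x_1-x_2\}$. Its control state stores the location, the truncated integer parts, and which clocks are integers. Each simulated move first tests $0\le e\le B$, and we test the initial and final energies too. A move to the next boundary state has one of three forms.

**(a) A single edge or a discard.** This keeps $y$ or sets it to $0$. The energy change is a vertical rule. To set $y$ to $0$, use an optional left slide followed by the test $y=0$.

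**(b) A positive delay, followed by further steps until a clock becomes an integer by time elapsing.** Here $y$ is unchanged. The duration is $1-y$ if $x_2$ was an integer, and $y$ otherwise. So $S^2$ gives a vertical rule.

**(c) An $S^1$-run of duration $t$, followed by a resetting edge before either clock becomes an integer.** If both clocks are reset, quantify over $t$ in a vertical rule, and set $y$ to $0$ as in (a). Otherwise the new position $y'$ is as follows.

| At the start | Range of $t$ | Clock reset | $y'$ | Equivalent range of $y'$ |
|---|---|---|---|---|
| $x_2$ an integer | $0<t<1-y$ | $x_2$ | $y+t$ | $y<y'<1$ |
| $x_2$ an integer | $0<t<1-y$ | $x_1$ | $1-t$ | $y<y'<1$ |
| only $x_1$ an integer | $0<t<y$ | $x_1$ | $y-t$ | $0<y'<y$ |
| only $x_1$ an integer | $0<t<y$ | $x_2$ | $t$ | $0<y'<y$ |

In each row, $t$ is affine in $(y,y')$. Take a disjunct $\varphi(e)\wedge\psi(e'')\wedge\theta(e,t,e'')$ of $S^1$. After substituting for $t$, the inequality $\theta$ reads $g(y',e'')\lhd f(y,e)$ with $f,g$ affine. Simulate the disjunct by three rules:

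1. the vertical rule from $e$ to $h$ given by $\varphi(e)\wedge h\lhd f(y,e)$;
2. a slide in the direction shown in the table;
3. the vertical rule from $h$ to $e'$ given by $0<y'<1$ and $\exists e''\ge e'\,\big(\psi(e'')\wedge g(y',e'')\le h\big)$.

The energy change of the resetting edge is one more vertical rule.

Throughout, guards and invariants are determined by the control states. Closing rules downward only adds discards, or negative energies that the next test rejects. So the simulation is exact, and Proposition 4 applies. ∎

## 5. Infinite runs: proof of Theorem 1

The usual treatment of divergence adds a clock, which we cannot afford. Call a run *progressive* if, for some clock $x$ and some $\delta>0$, each of $\{x\}=0$ and $\{x\}\ge\delta$ occurs during infinitely many steps. A progressive run is divergent.

**Lemma 8.** If there is a feasible, accepting, divergent run, then there is a feasible, accepting, progressive run.

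*Proof.* Suppose the given run is not progressive. By divergence, each clock has fractional part $0$ infinitely often, so both fractional parts tend to $0$. Hence both clocks are reset infinitely often, and on some tail both stay below $1/4$.

On this tail, guards and invariants see only which clocks are zero. We may therefore replace positive delays by other positive delays, as long as the clocks stay below $1$. In particular, we may shrink delays, and lengthen a *sparse* set of positive delays by at most $1/2$ each. Sparse means that both clocks are reset between any two of them. It suffices to lengthen infinitely many delays by a fixed amount while keeping the run feasible.

If infinitely many positive delays have nonnegative rate, lengthen a sparse infinite set of these. Otherwise, pass to a tail on which all positive delays have rates in $[-K,-1]$, for some $K$. Their total energy loss is infinite.

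*Case $B=\infty$.* Halve all delays in the tail. The energy now tends to infinity, so we can lengthen a sufficiently sparse infinite set of them by $1/2$.

*Case $B<\infty$.* Let $\bar e$ be the energy along the tail if delays cost nothing. Then $0\le e\le\bar e\le B$. Since edge weights are integers, $\bar e$ takes finitely many values. An *overflow* is a positive value of $\bar e+w-B$ at an edge of weight $w$. Choose $\eta>0$ smaller than all overflows and all positive values of $\bar e$.

The deficit $\bar e-e$ grows by the loss at each delay. At an overflow it falls by the overflow, stopping at zero. Otherwise it is unchanged. It is bounded, so there are infinitely many overflows. Also, whenever $\bar e=0$, no positive delay has occurred since the last overflow, or since the start of the tail if there has been none.

Cut the tail at the overflows. Any new choice of positive delays with total loss below $\eta$ in each stretch is feasible. Indeed, the deficit stays below $\eta$, is cleared at each overflow, and is zero whenever $\bar e=0$. So shrink the delays until each stretch loses less than $\eta/2$. Then lengthen a sparse infinite set of them, at most one per stretch, by $\min(1/2,\eta/(2K))$. ∎

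*Proof of Theorem 1.* Let $T(z,z')$ say that the reduced state $z$ is reachable from the initial state with credit $c$, and that $z$ reaches $z'$ by a relaxed run containing an accepting edge. This is definable: apply Proposition 7 to the automaton extended with a flag that accepting edges set.

The relation $T$ is transitive. So a feasible accepting run exists exactly when some sequence $z_1,z_2,\dots$ satisfies $T(z_i,z_j)$ for all $i<j$. Equivalently, either $T(z,z)$ holds for some $z$, or there is such a sequence of pairwise distinct states. By Ramsey quantifier elimination, this is a definable condition on the parameters. Making all edges accepting solves the energy problem.

For the energy Büchi problem, strengthen $T$ to require an accepting edge, later a state with $\{x\}=0$, and later a state with $\{x\}\ge\delta$. The new relation is transitive, and is definable by composition, with $\delta$ as a parameter. Apply the same argument, and then quantify existentially over $\delta>0$ and the two choices of $x$. Lemma 8 gives correctness. ∎

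## 6. Three clocks: proof of Theorem 2

Three clocks can store two real numbers. Updating one of them while keeping the other destroys its old value, so the energy can check the update from one side only. An error also leaves spare energy that could pay for later errors. We design a computation in which all such errors are eventually detected.

### 6.1 Register programs

A *register program* has a finite nondeterministic control, two registers $a,b\in[0,1]$, and a real *balance* $s$. All three start at $0$. There are three instructions:

- **guess** overwrites one register with an arbitrary value in $[0,1]$;
- **add** $\phi$ adds a rational affine function $\phi(a,b)$ to $s$;
- **test** blocks unless $s\ge0$.

Write **check** $\phi$ for "add $\phi$; test; add $-\phi$". It requires $s+\phi\ge0$. When $s=0$, the exact assignment $a:=\phi(b)$ is available: guess $a$, then check $a-\phi(b)$ and $\phi(b)-a$. The same holds with the registers exchanged.

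**Lemma 9.** From a deterministic two-counter machine, one can compute a register program that has an infinite execution if and only if the machine does not halt from zero counters. In that case, it has an infinite execution in which $|s|$ stays below a computable bound.

*Proof.* Encode counters $i,j$ by $N=2^i3^j$. The residue of $N$ modulo $6$ determines both zero tests. So for each nonhalting control state and each $r\in\{0,\dots,5\}$, the machine's step has the form
$$N=6n+r\ \longmapsto\ kn+l,\qquad k\in\{2,3,6,12,18\},$$
where $k$, $l$ and the next control state depend only on $r$ and the current control state.

Between simulated steps, $s=0$ and one register holds $2^{-N}$. We initialise this by an exact assignment. At a halting state the program blocks. Otherwise it chooses $r$ nondeterministically. Put
$$\mu=64,\qquad \lambda=2^{6-k}\le16,\qquad \gamma=2^{-r-1}.$$

The registers will hold consecutive terms $w_{i-1},w_i$ of a sequence, and the control remembers which is which. Define
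$$u_i=w_i-\lambda w_{i-1},\qquad v_i=w_i-\mu w_{i-1},$$
so that
$$w_{i-1}=\frac{u_i-v_i}{\mu-\lambda},\qquad w_i=\frac{\mu u_i-\lambda v_i}{\mu-\lambda}. \tag{2}$$
A simulated step has four parts.

1. **Set up** $u_0=2^{-N-1}$ and $v_0=u_0/8$. By (2), $w_{-1}$ and $w_0$ are fixed positive rational multiples of $2^{-N}$, so two exact assignments suffice.
2. **Repeat** the following any number of times. Add $(\lambda+\mu)w_i-\lambda\mu w_{i-1}$. Overwrite $w_{i-1}$ with a guess $w_{i+1}$. Add $-w_{i+1}$, test, and check $2v_{i+1}$.
3. **Exit**, after $n$ iterations say, by checking $2(u_n-\gamma)$ and $2(\gamma-u_n)$.
4. **Output** by overwriting $w_n$ with $2^{r+4-l}\big(\gamma-(\mu-\lambda)w_{n-1}\big)$, using the assignment above.

*Soundness.* Let $s_i$ be the balance after $i$ iterations, so $s_0=0$. Whatever the guesses,
$$u_{i+1}=\mu u_i-(s_{i+1}-s_i),\qquad v_{i+1}=\lambda v_i-(s_{i+1}-s_i). \tag{3}$$

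Put $p_i=v_i+s_i$. The tests give $s_i\ge0$ and $s_i+2v_i\ge0$, that is, $0\le s_i\le2p_i$. By (3),
$$p_{i+1}=\lambda p_i+(1-\lambda)s_i\le(\lambda+2)p_i\le32p_i.$$
Hence $s_i\le2\cdot32^iv_0$, and
$$\sum_{i\ge1}\frac{s_i}{\mu^i}\le2v_0=\frac{u_0}4. \tag{4}$$

Summing the first equation of (3) gives
$$u_0-\frac{u_n}{\mu^n}=\Big(1-\frac1\mu\Big)\sum_{i=1}^{n-1}\frac{s_i}{\mu^i}+\frac{s_n}{\mu^n}. \tag{5}$$
By (4) and (5), $u_n\ge\frac34\mu^nu_0$. Since $u_n\le w_n\le1$, the loop cannot continue forever.

The exit checks give $|u_n-\gamma|\le s_n/2$. So for some $\vartheta\in[\frac12,\frac32]$,
$$u_0-\frac{\gamma}{\mu^n}=\Big(1-\frac1\mu\Big)\sum_{i=1}^{n-1}\frac{s_i}{\mu^i}+\vartheta\,\frac{s_n}{\mu^n}\ \in\ \Big[0,\frac38u_0\Big].$$
Both $u_0$ and $\gamma/\mu^n$ are powers of two, so they must be equal. Therefore $N=6n+r$, and every $s_i$ is zero.

The output assignment is then exact. Moreover $u_n=\gamma$, and
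$$\gamma-(\mu-\lambda)w_{n-1}=v_n=\lambda^nv_0=2^{-kn-r-4}.$$
So the output is $2^{-(kn+l)}$, with balance zero, as required.

*Completeness.* Choose the correct $r$ and $n$, and guess so that every $s_i$ is zero. For $i\le n$ we have $0<v_i\le u_i/8$ and $u_i\le1/2$. By (2), all register values lie in $(0,1)$, and all tests pass. The balance returns to zero within a bounded number of instructions, which gives a computable bound on $|s|$. ∎

### 6.2 From programs to automata

We use the standard technique of storing numbers in clocks over rounds of length one, as in [2, 5]. The clocks are $x,y,z$. At the start of a round, $z=0$ and $(x,y)=(a,b)$.

In each round, $x$ and $y$ are each reset exactly once, in either order, and the location records which have been reset. After both resets, an edge with guard $z=1$ resets $z$ and ends the round.

To keep a register, its clock is reset under the guard "clock $=1$". To guess a register, its clock is reset without a guard. In both cases, the time from the reset to the end of the round equals the register's new value.

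Let $D$ be a positive common denominator of the program's coefficients, and let $K$ be a large integer. An initial round at rate $K$ raises the energy from $0$ to $K$. With $B=\infty$, we then maintain the energy $K+Ds$ between instructions, as follows.

- A guess takes one round at rate $0$.
- Adding $\alpha a+\beta b+\kappa$ takes one round that keeps both registers. Its rate is $D\kappa$, plus $D\alpha$ once $x$ has been reset, plus $D\beta$ once $y$ has been reset.
- A test takes one round at rate $-K$ and one at rate $K$, keeping both registers.

The energy in the middle of a test is $Ds$. So every feasible infinite run gives an infinite execution of the program.

Conversely, suppose the machine does not halt, and take the execution with bounded balance from Lemma 9. Choose $K$ larger than $D$ times that bound plus the largest absolute rate of an addition round. The corresponding run keeps the energy in $[0,2K]$.

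Thus a feasible infinite run exists exactly when the machine does not halt, which is undecidable [11]. The same equivalence holds for $B=2K$: a finite capacity can only lower the energy, and it does not affect the run just constructed. Every round has three edges and lasts one time unit, so every infinite run is divergent. This proves Theorem 2. ∎

Theorems 1 and 2 settle decidability for every number of clocks. The exact complexity of the two-clock problem is not determined here.
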